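\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbf Z}\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}\newcommand{\F}{\mathbf F}
\newcommand{\GL}{\mathbf{GL}}\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\OO}{\mathbf O}\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}\newcommand{\ph}{\varphi}
\DeclareMathOperator{\rank}{rank}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{exems}[theo]{Examples}

\title{Isoduality of Euclidean lattices\\ in large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

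\begin{document}
\maketitle

\begin{abstract}
Bavard proved that the isodual lattices of rank $n$ fall into finitely many
algebraic and geometric types. We count these types. First, we give explicit
asymptotic equivalents for the numbers of algebraic, geometric and maximal
geometric types, and for the number of families whose dimension exceeds a given
bound. Second, we decide in every rank which real types come from a lattice.
Third, for each of these real types we determine the logarithm of the number of
integral types, with a uniform error $O(n^2)$.
\end{abstract}

\section{Introduction and main results}

An \emph{isodual lattice} is a Euclidean lattice together with an isometry
$\sigma$ that carries it onto its dual. Such lattices were studied by Conway and
Sloane \cite{CS94}, by Buser and Sarnak \cite{BS} in the symplectic case, and by
Berg\'e and Martinet \cite{BM}. Bavard \cite{Bav} classifies them by two
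invariants. Let $F\in\GL_n(\Z)$ be the matrix of the form
$\langle x,\sigma y\rangle$ in a basis of the lattice, let $F'$ be its
transpose, and put $F^\vee=F'^{-1}$. The \emph{algebraic type} is the class $[F]$
of $F$ under $F\mapsto TFT'$, $T\in\GL_n(\Z)$. The \emph{geometric type} is the
orbit, under the same action, of
\[
V_F=\{A\in P_n\,;\ AF^\vee A=F\},
\]
where $P_n$ is the space of Gram matrices of determinant $1$. Geometric types are
ordered by inclusion.

By \cite[Th.~1.1]{Bav}, a matrix $F\in\GL_n(\Z)$ represents a type exactly when
$FF^\vee$ has finite order, and the numbers $a_n$ of algebraic types and $v_n$ of
geometric types of rank $n$ are finite. The proof is by compactness and states no
bound. The same paper lists all types for $n\le4$, and those for which $FF^\vee$
has order a power of $2$ for $n\le7$. The number $v_n^{\max}$ of maximal
geometric types is found to be $1,1,2,4,5,11,12$ for $n=1,\dots,7$.

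Our first aim is to replace finiteness by an asymptotic formula. Put
\[
W_n=\prod_{i\ge1}\zeta(2i)\ \prod_{j=1}^n\frac{\Gamma(j/2)}{\pi^{j/2}},
\qquad
W_{n,g}=\frac{2^{g(n-2g-1)}}{|\Sp_{2g}(\F_2)|}\,W_{n-2g}.
\]
Thus $W_{n,0}=W_n$ and $\log W_n=\frac14n^2\log n+O(n^2)$.

\begin{theo}[number of types]\label{th:count}
Let $n\to\infty$.
\begin{enumerate}
\item We have $a_n\sim2W_n$ and $v_n\sim v_n^{\max}\sim W_n$.
\item For fixed $g\ge0$, the number of algebraic types with
$\rank(F-F')\ge2g$ is equivalent to $2W_{n,g}$.
\item Fix $D\ge0$ and let $g\ge0$ be the least integer with $g(g+1)\ge D$. The
number of geometric types of dimension at least $D$ is equivalent to $W_{n,g}$.
All but $o(W_{n,g})$ of them are maximal and isometric to the Siegel space of
degree $g$.
\end{enumerate}
\end{theo}

For instance, there are asymptotically $2^nW_{n-2}/48$ geometric types of
positive dimension, and almost all of them are hyperbolic planes.

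Our second aim is to treat each real type separately. The class of $F$ over $\R$,
which determines $V_F$ as a symmetric space, is described by a \emph{signature}
\[
\tau=\bigl((p,q);\,g_0;\,(p_{k,l},q_{k,l})\bigr)
\qquad(k\ge3,\ 1\le l<k/2,\ \gcd(k,l)=1),
\]
see \S\ref{ss:sign}. Every finitely supported family of non-negative integers of
this shape occurs over $\R$. Let $a(\tau)$ be the number of (integral) algebraic
types of signature $\tau$, and $v(\tau)$ the number of geometric types that they
define. If $a(\tau)>0$, then $\tau$ is \emph{rational}, which means that
$m_k=p_{k,l}+q_{k,l}$ does not depend on $l$. With $m_1=p+q$ and $m_2=2g_0$, the
characteristic polynomial of $FF^\vee$ is then $\prod_k\Phi_k^{m_k}$, where
$\Phi_k$ is the $k$-th cyclotomic polynomial.

For rational $\tau$, put $\sigma_1=p-q$ and
$\sigma_k=2\sum_l(p_{k,l}-q_{k,l})$ for $k\ge3$. Let $\delta$ be the squarefree
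integer in the square class of $(-1)^q\prod_{k\ge3}\Phi_k(1)^{m_k}$. A prime
$\ell$ is \emph{active} if $m_1\ge3$, or if $m_1=2$ and $-\delta$ is not a square
in $\Q_\ell$. We attach a graph to $\tau$. Its vertices are the $k\ge3$ with
$m_k>0$, together with $1$ if $m_1\ge2$. Two vertices $e\ell^a$ and $e\ell^{a'}$
($\ell$ prime, $\ell\nmid e$, $0\le a<a'$) are joined when
\begin{itemize}
\item $e\ge3$ and $-1$ is a power of $\ell$ modulo $e$, or
\item $e=1$, $\ell$ is odd, and either $a\ge1$ or $\ell$ is active.
\end{itemize}
The vertices $2\ell^a$ ($\ell$ any prime, $a\ge1$) are called \emph{free}, and so
is the vertex $1$ if the prime $2$ is active. A connected component $C$ is
\emph{closed} if it has no free vertex. We put $\theta_C=1$ if $m_1\ne1$, and
\[
\theta_C=\prod_\ell\Bigl(\frac{\delta/\ell}{\ell}\Bigr)\varepsilon_\ell
\qquad\text{if }m_1=1 .
\]
Here $\ell$ runs over the odd prime divisors of $\delta$ that have a power in
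$C$, and $\varepsilon_\ell$ is $1$ or $i$ according as $\ell\equiv1$ or
$3\pmod 4$.

\begin{theo}[existence of types]\label{th:exist}
A rational signature $\tau$ is the signature of an isodual lattice if and only if
\begin{enumerate}
\item[\rm(i)] $m_1>0$ or $\delta=1$, and
\item[\rm(ii)] $\theta_C\exp\bigl(\frac{\pi i}4\sum_{k\in C}\sigma_k\bigr)=1$
for every closed component $C$.
\end{enumerate}
\end{theo}

Bavard asks which elements of finite order are of the form $FF^\vee$
\cite[\S1 and \S3.3]{Bav}. We obtain the answer up to rational conjugacy.

\begin{coro}\label{co:R}
An element $R\in\GL_n(\Z)$ of finite order is conjugate in $\GL_n(\Q)$ to a
matrix $FF^\vee$ with $F\in\GL_n(\Z)$ if and only if $\det R=1$ and
$\det(I_n-R)$ is a square (possibly zero).
\end{coro}

The question for a prescribed \emph{integral} conjugacy class is finer, and we do
not settle it.

Call the index $1$ \emph{compact} if $pq=0$, and an index $k\ge3$ \emph{compact}
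if $p_{k,l}q_{k,l}=0$ for all $l$. With $\ph$ Euler's function, put
$c(\tau)=\sum_{k\text{ compact}}\ph(k)m_k^2$.

\begin{theo}[number of types of given signature]\label{th:unif}
For every rational signature $\tau$ of rank $n$ that satisfies {\rm(i)} and
{\rm(ii)}, both $\log a(\tau)$ and $\log v(\tau)$ are equal to
\[
\tfrac14\,c(\tau)\log n+O(n^2),
\]
with an absolute implied constant.
\end{theo}

The equivalents of Theorem~\ref{th:count} are proved for fixed $g$ and $D$.
Theorem~\ref{th:unif} gives logarithmic estimates when these parameters grow with
$n$ (Corollary~\ref{co:range}).

We know of no earlier estimate for $a_n$ or $v_n$, but the symmetric definite
types are the unimodular lattices, on which much is known. Bannai \cite{Ban}
showed that the lattices with group $\{\pm1\}$ carry almost all of the mass. Park,
Visser, Yatsyna and Yoon \cite{PVYY} estimate the logarithm of the class number.
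Wang and Yi \cite{WY} prove that the class number of the even unimodular genus is
equivalent to twice its mass, and find further terms. Our auxiliary results on
symmetric lattices (\S\ref{ss:sym}) use ideas found in these works: one splits a
lattice along an automorphism, and one counts orthogonal complements by Siegel's
formula. The task here is to control the non-symmetric forms, of all orders and
signatures at once.

When $F+F'$ is unimodular, a type amounts to an even unimodular lattice with an
isometry \cite[\S10]{BF2}. The existence problem for such isometries is treated
by Bayer-Fluckiger and Taelman \cite{BT}, Bayer-Fluckiger \cite{BF1} and Takada
\cite{Tak}. Theorem~\ref{th:exist} assumes nothing about $F+F'$. Its proof follows
their strategy. In particular, the idea of linking the factors of the
characteristic polynomial through common symmetric factors modulo a prime is due
to Bayer-Fluckiger.

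\tableofcontents

\section{Types and their components}

Implied constants are absolute, except that they may depend on data said to be
fixed. The \emph{mass} of a set of classes is the sum of the $1/|\Aut|$. We use
Minkowski's theorem in the form: a finite subgroup of $\GL_n(\Z)$ has order at
most $(2n)!$ \cite[ch.~IX]{New}. For $1\le j\le n$, Stirling's formula gives
$\pi^{-j/2}\Gamma(j/2)=n^{j/2}e^{O(n)}$. Hence
\begin{equation}\label{eq:W}
W_{n-r}=W_n\;n^{-(n^2-(n-r)^2)/4}\,e^{O(rn)}\qquad(0\le r\le n).
\end{equation}

\subsection{Asymmetry and signature}\label{ss:sign}

A \emph{bilinear lattice} is a free $\Z$-module $L$ of finite rank with a
non-degenerate bilinear form $b:L\times L\to\Z$. We write $\det L$ for the
absolute value of its Gram determinant, and $E=L\otimes\Q$. The \emph{asymmetry}
$R\in\GL(E)$ and the symmetric form $s$ are defined by
\[
b(y,x)=b(x,Ry),\qquad s(x,y)=b(x,y)+b(y,x)=b(x,(1+R)y).
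\]
The map $R$ is an isometry of $b$. If $b$ has matrix $F$, then $R$ has matrix
$(FF^\vee)'$. So the algebraic types are the isometry classes of unimodular
bilinear lattices whose asymmetry has finite order. The left and right duals of
an $R$-stable lattice $X$ coincide, and we denote them by $X^\#$.

In the signature of a type, $(p,q)$ is the signature of $s$ on $\ker(R-1)$, the
integer $2g_0$ is the dimension of $\ker(R+1)$, and $(2p_{k,l},2q_{k,l})$ is the
signature of $s$ on the real space $\ker(R^2-2\cos(2\pi l/k)R+1)$. By
\cite[\S4.2]{Bav}, $V_F$ is the product of the symmetric spaces attached to these
subspaces, and
\begin{equation}\label{eq:dim}
\dim V_F=pq+g_0(g_0+1)+2\sum_{k,l}p_{k,l}q_{k,l}.
\end{equation}

\subsection{Decomposition and gluing}

The following notion lets us count types and automorphisms in the same way.

\begin{defi}
A \emph{marked lattice} is a bilinear lattice $(L,b)$ with an isometry
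$u\in\GL(L)$ of finite order, such that either $u=R$ (first kind) or $b$ is
symmetric and positive definite (second kind). Isomorphisms must respect $b$ and
$u$. It is \emph{$k$-pure} if $\Phi_k(u)=0$, and \emph{compact} if
$\Aut(L\otimes\R,b,u)$ is compact. Its \emph{genus} consists of the lattices of
$E$ that are locally images of $L$ under automorphisms of $(E\otimes\Q_\ell,b,u)$.
\end{defi}

Let $L$ be a marked lattice of rank $n$. The spaces $E_k=\ker\Phi_k(u)$ are
mutually orthogonal on both sides, because the roots of $\Phi_k$ are stable under
inversion. Write $n_k=\dim E_k=\ph(k)m_k$. The \emph{component} $L_k=L\cap E_k$
is $k$-pure, and it is a projective module of rank $m_k$ over
$\cO_k=\Z[t]/(\Phi_k)$. A non-zero component of a type is compact exactly when
its index is compact.

\begin{lemm}[gluing lemma]\label{le:glue}
Let $\det L\le\Delta$ and put $D_k=\Delta\,2^{\ph(k)(n-n_k)}$. Then
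$\det L_k\le D_k$. The components being given, there are at most
$\prod_kD_k^{2m_k}$ possibilities for $L\subset\bigoplus_kE_k$. Moreover, with
$r=n-n_1$,
\begin{equation}\label{eq:D}
\prod_kD_k^{m_k}\le\Delta^n\,2^{n^2-n_1^2}\le\Delta^n4^{rn}.
\end{equation}
\end{lemm}

\begin{proof}
The eigenvalues of $\Phi_k(u)$ have modulus at most $2^{\ph(k)}$. So on any sum
of spaces $E_j$ with $j\neq k$ we have $0<|\det\Phi_k(u)|\le D_k/\Delta$.

Let $\pi$ be the projection onto $E_k$ and $\pi^\perp=1-\pi$. Since $L_k$ is
primitive, $L_k^\#=\pi(L^\#)$, whence $[L_k^\#:\pi L]\le\Delta$. The module
$\pi L/L_k\simeq\pi^\perp L/(L\cap E_k^\perp)$ is killed by $\Phi_k(u)$. It is
therefore a quotient of $\pi^\perp L/\Phi_k(u)\pi^\perp L$, and has order at most
$D_k/\Delta$. Thus $\det L_k\le D_k$.

We now build $L_{\le k}=L\cap\bigoplus_{j\le k}E_j$ by induction on $k$. The
$\cO_k$-module $G=\pi(L_{\le k})$ lies between $L_k$ and $L_k^\#$. Since $\cO_k$
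is a Dedekind ring, the finite module $G/L_k$ is generated by $m_k$ elements.
This leaves at most $D_k^{m_k}$ choices for $G$. Given $G$ and $L_{<k}$, the
lattice $L_{\le k}$ is determined by a $u$-equivariant homomorphism
$G\to E_{<k}/L_{<k}$. Its image lies in the kernel $B$ of $\Phi_k(u)$, and
$|\Hom_{\cO_k}(G,B)|=|B|^{m_k}\le D_k^{m_k}$.

Finally, \eqref{eq:D} follows from $\sum_kn_k(n-n_k)\le n^2-n_1^2$.
\end{proof}

For given $n$ and $r$ there are at most $e^{O(r^2)}$ sequences $(m_k)$, because
$\prod_{k\ge2}\Phi_k^{m_k}$ has degree $r$ and coefficients bounded by $2^r$. It
follows that there are at most $e^{O(n^2)}$ rational signatures of rank $n$.

\subsection{Method of counting}

The gluing lemma reduces upper bounds to the case of pure lattices. For these we
use the following estimates, which are derived from the classical mass formulas
in the appendix.

\begin{prop}[number of components]\label{pr:comp}
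Let $m,D\ge1$.
\begin{enumerate}
\item The positive definite symmetric lattices of rank $m$ and determinant
$\le D$ have total mass at most $W_m(2D)^{O(m)}$. The indefinite ones form at
most $m(2D)^{O(1)}$ classes. The mass of the genus of $\Z^m$ is equivalent to
$W_m/2$.
\item Let $k\ge1$ and $\nu=\ph(k)m$. There is an absolute constant $C_0$ such
that, with $B=(e^{\nu^2}D^m)^{C_0}$, the following holds for the $k$-pure
lattices of rank $\nu$ and determinant $\le D$. The non-compact ones form at most
$B$ classes. The compact ones form at most $B\,m^{\ph(k)m^2/4}$ classes, and the
genus of each of them has at least $B^{-1}m^{\ph(k)m^2/4}$ classes.
\end{enumerate}
\end{prop}

For $k\ge3$ the exponent $\ph(k)m^2/4$ is at most $\nu^2/8$, against $\nu^2/4$
for a definite symmetric lattice. Together with \eqref{eq:D}, this will dispose of
the types for which $r=\rank(F-F')$ is large. For bounded $r$ we count the gluings
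exactly.

\section{Existence of algebraic types}

\subsection{A local criterion}

Let $(U,s)$ be a non-degenerate symmetric space over $\Q_\ell$. Choose a lattice
$X\subset U$ with $s(x,x)\in2\Z_\ell$ for all $x\in X$, and let $A$ be the
quotient of its $s$-dual by $X$. Viewing $\Q_\ell/\Z_\ell$ inside $\Q/\Z$, the
\emph{Weil index} of $U$ is
\[
\gamma(U)=|A|^{-1/2}\sum_{x\in A}\exp\bigl(2\pi i\,s(x,x)/2\bigr).
\]
We recall its properties (\cite[App.~4]{MH}, \cite[ch.~5, \S8]{Sch}). It does not
depend on $X$, it is multiplicative on orthogonal sums, and it equals $1$ on
hyperbolic spaces. Two non-isometric spaces with the same dimension and
determinant have opposite indices. If $U$ is a rational space of signature
$(p,q)$, then Milgram's formula holds:
\begin{equation}\label{eq:Milgram}
\prod_\ell\gamma(U\otimes\Q_\ell)=\exp\bigl(\pi i(p-q)/4\bigr).
\end{equation}
For $\ell$ odd and $\delta$ squarefree, the index of $\langle2\delta\rangle$ is a
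quadratic Gauss sum. It equals $(\frac{\delta/\ell}\ell)\varepsilon_\ell$ if
$\ell\mid\delta$, and $1$ otherwise.

Let now $(E,b)$ be a non-degenerate rational bilinear space whose asymmetry $R$
has finite order. The ring $\Lambda=\Z[t,t^{-1}]$ acts on $E$ through $R$, and
$b(\lambda x,y)=b(x,\bar\lambda y)$ for the involution $\bar t=t^{-1}$. The
idempotents of $\Z_\ell[R]$ give a decomposition
$E\otimes\Q_\ell=\bigoplus E_\fm$, indexed by the maximal ideals $\fm\ni\ell$ of
$\Lambda$. Every $R$-stable $\Z_\ell$-lattice splits accordingly, and
$E_\fm\perp E_{\fm'}$ unless $\fm'=\bar\fm$. We call $\fm$ \emph{critical} if
$\fm=\bar\fm$ and $1+t\notin\fm$. In that case $s$ is non-degenerate on $E_\fm$,
and an $R$-stable lattice of $E_\fm$ has the same dual for $b$ and for $s$.

\begin{lemm}[local criterion]\label{le:local}
If $|\det b|$ is a square in $\Q$, then $\gamma(E_\fm,s)=\pm1$ for every critical
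$\fm$. The space $E$ contains a unimodular lattice if and only if $|\det b|$ is a
square and all these signs are $+1$.
\end{lemm}

\begin{proof}
Any lattice of $E$ is unimodular at almost all primes, so the existence question
is local. A unimodular lattice is $R$-stable, so it splits, and the conditions are
necessary.

Suppose that $|\det b|$ is a square. If $\fm\ne\bar\fm$, the sum of an $R$-stable
lattice of $E_\fm$ and of its dual in $E_{\bar\fm}$ is unimodular. Let
$\fm=\bar\fm$. Choose $X\subset E_\fm$ maximal among the $R$-stable lattices on
which $b$ is integral. Then $A_\fm=X^\#/X$ has no non-zero totally isotropic
submodule. If $\fm^jA_\fm=0$ with $j\ge2$, then $\fm^{j-1}A_\fm$ is totally
isotropic, hence zero. So $A_\fm$ is a vector space over $\kappa=\Lambda/\fm$. It
carries the non-degenerate $\F_\ell$-valued form $\beta=\ell b$. There are four
cases.
\begin{enumerate}
\item[(a)] $t\equiv-1$, $\ell$ odd. The form $\beta$ is alternating, so
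$A_\fm=0$.
\item[(b)] $t\equiv1$, $\ell=2$. The map $x\mapsto\beta(x,x)$ is additive, so
$\dim A_\fm\le1$.
\item[(c)] $t\equiv1$, $\ell$ odd. The form $\beta$ is symmetric and anisotropic,
so $\dim A_\fm\le2$.
\item[(d)] $t\not\equiv\pm1$. The involution of $\kappa$ is non-trivial. Let
$\kappa_0$ be its fixed field. The form $\ell s$ is the trace of an anisotropic
hermitian form over $\kappa$, so $\dim_\kappa A_\fm\le1$.
\end{enumerate}
The sum of the $\dim_{\F_\ell}A_\fm$ over the self-conjugate $\fm\ni\ell$ has the
parity of the valuation of $\det b$, so it is even. In case (d) the degree
$[\kappa:\F_\ell]$ is even. Hence $A_\fm=0$ in case (b), and
$\dim A_\fm\in\{0,2\}$ in case (c).

It remains to show that $\gamma(E_\fm)=-1$ when $A_\fm\neq0$ in cases (c) and
(d). In case (c) put $\kappa_0=\F_\ell$. In both cases $A_\fm$ can be identified
with the quadratic extension of $\kappa_0$ in such a way that
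$\exp(2\pi i\,b(x,x))=\psi(\mathrm Nx)$, where $\mathrm N$ is the norm and $\psi$
is an additive character of $\kappa_0$. This character is non-trivial because $s$
is non-degenerate on $A_\fm$. Since $b(x,x)=s(x,x)/2$, we obtain
$\gamma(E_\fm)=|\kappa_0|^{-1}\bigl(1-(|\kappa_0|+1)\bigr)=-1$.
\end{proof}

\subsection{Proof of Theorem \ref{th:exist}}

\paragraph{Rational spaces.}
For $k\ge2$, the form $b(x,(1-R)y)=b(x,y)-b(y,x)$ is alternating and
non-degenerate on $E_k$. So $\det(b|E_k)$ lies in the square class of
$\Phi_k(1)^{m_k}$. As $m_2$ is even, $|\det b|$ is a square if and only if
$\det(b|E_1)=\delta$ modulo squares. In particular (i) is necessary.

Assume (i). Call $E$ \emph{admissible} if it has signature $\tau$ and
$\det(b|E_1)=\delta$ modulo squares. Admissible spaces exist. Indeed, take a
suitable diagonal form on $E_1$ and an alternating form on $E_2$. For $k\ge3$, let
$K=\cO_k\otimes\Q$ and let $K^+$ be its real subfield. Giving $E_k$ amounts to
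giving a hermitian form $h$ of rank $m_k$ over $K$, through
\[
s=\Tr_{K/\Q}h,\qquad b(x,y)=s(x,(1+R)^{-1}y).
\]
The signatures of $h$ at the real places of $K^+$ are the $(p_{k,l},q_{k,l})$, and
a diagonal form can be given any such signatures.

\paragraph{Incidence.}
Say that a vertex $k\ge3$ is \emph{incident} with every maximal ideal
$\fm=\bar\fm$ that contains $\Phi_k$. These ideals correspond to the finite places
of $K^+$ that do not split in $K$. Say that the vertex $1$ is incident with
$(\ell,t-1)$ for every active $\ell$.

An ideal $\fm\ni\ell$ contains $\Phi_{e\ell^a}$ ($\ell\nmid e$) exactly when $t$
has order $e$ modulo $\fm$. It is then self-conjugate exactly when $-1$ is a power
of $\ell$ modulo $e$. Consequently, two vertices are joined if and only if they
are incident with a common critical ideal, and a vertex is free if and only if it
is incident with a non-critical ideal.

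Let $E$ be admissible. If a critical ideal $\fm$ is incident with no vertex, then
$\gamma(E_\fm)=1$. Indeed, if $E_\fm\ne0$, then $E_\fm=E_1\otimes\Q_\ell$ with
$\ell$ odd, inactive and prime to $\delta$. This space is either a hyperbolic
plane or $\langle2\delta\rangle$.

\paragraph{Necessity of (ii).}
Let $C$ be a closed component and $E_C=\bigoplus_{k\in C}E_k$. All the ideals
incident with a vertex of $C$ are critical. We claim that
\begin{equation}\label{eq:prod}
\prod_{\fm\text{ incident with }C}\gamma(E_\fm)
=\theta_C\exp\Bigl(\frac{\pi i}4\sum_{k\in C}\sigma_k\Bigr).
\end{equation}
Apply \eqref{eq:Milgram} to $(E_C,s)$. A pair $\fm\ne\bar\fm$ contributes a
hyperbolic space. If $\fm=\bar\fm$ is not incident with $C$, then $(E_C)_\fm$ is
zero, or is $E_1\otimes\Q_\ell$ with $m_1=2$ and $\ell$ inactive, which is
hyperbolic. If $\fm$ is incident with $C$, then $E_\fm=(E_C)_\fm$, unless
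$\fm=(\ell,t-1)$ and $1\notin C$. In this last case $\ell$ is odd and inactive, a
power of $\ell$ lies in $C$, and $E_\fm=(E_C)_\fm\perp(E_1\otimes\Q_\ell)$. The
extra summand is $0$, $\langle2\delta\rangle$ or hyperbolic according as $m_1=0$,
$1$ or $2$. The product of the indices of these summands is $\theta_C$. This proves
\eqref{eq:prod}, and (ii) is necessary by Lemma~\ref{le:local}.

\paragraph{Sufficiency.}
We use the existence theorems for forms with prescribed local invariants
(\cite[ch.~IV, Prop.~7]{Ser} for $k=1$, Landherr's theorem
\cite[ch.~10, \S6]{Sch} for $k\ge3$). At an ideal incident with $k$ there are two
local forms of rank $m_k$, the determinant being fixed when $k=1$. One can switch
$E_k$ to the other local form at any even number of these ideals, without changing
it at any other place, finite or real. The space $E$ remains admissible.

A switch at a critical ideal $\fm$ changes the sign of $\gamma(E_\fm)$. For $k=1$
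this was recalled above. For $k\ge3$, Landherr's theorem also provides a hermitian
form that differs from $h$ only at $\fm$ and by one diagonal sign at one real
place. This changes $\sigma_k$ by $\pm4$, and \eqref{eq:Milgram} gives the
assertion.

Consider two distinct ideals incident with the same component, and join them by a
simple path $\fm_0,k_1,\fm_1,\dots,k_j,\fm_j$ of incidences. Switch each $E_{k_i}$
at $\fm_{i-1}$ and $\fm_i$. Among the critical ideals, only the ends of the path
change sign. In a closed component, (ii) and \eqref{eq:prod} show that the number
of negative signs is even, so we can remove them in pairs. In any other component
we remove them one at a time, using paths that end at a non-critical ideal.
Lemma~\ref{le:local} now gives a unimodular lattice. \qed

\subsection{Types attached to an element of finite order}

\begin{proof}[Proof of Corollary \ref{co:R}]
If $R=FF^\vee$, then $\det R=1$, and $\det(I_n-R)=\pm\det(F'-F)$ is a square up to
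sign. It is non-negative because $R$ has finite order.

Conversely, let $\prod\Phi_k^{m_k}$ be the characteristic polynomial of $R$. It
determines the rational conjugacy class of $R$. The hypotheses say that $m_2$ is
even and that (i) holds. Choose a signature with these multiplicities and with
$q=0$. The set $\{1\}$ is not a closed component. Otherwise $m_1=2$ and
$\delta\equiv7\pmod8$. Then $\delta>0$ would have an odd prime divisor $\ell$,
which would be active and would join $1$ to a power of $\ell$.

So each closed component contains some $k\ge3$. The left side of (ii) is $\pm1$, by
\eqref{eq:prod} and Lemma~\ref{le:local}. Moving one unit between $p_{k,1}$ and
$q_{k,1}$ changes its sign and does not alter the graph. Hence (ii) can be
achieved.
\end{proof}

\begin{exems}
(1) Suppose that $m_k=0$ unless $k$ is a power of $2$; these are the
\emph{principal} signatures of \cite{Bav}. The only possible closed component is
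$\{1\}$, with $\delta=-1$ and $\sigma_1=0$. So $\tau$ occurs if and only if
$m_1>0$ or $\sum_{k\ge4}m_k$ is even.

(2) For the polynomials $\Phi_3^2$ and $\Phi_{12}$ the conditions are $\sigma_3=0$
and $\sigma_{12}=0$. For $\Phi_1\Phi_3$ the condition is $\sigma_3=-2\sigma_1$, and
for $\Phi_{10}$ there is none. This agrees with the tables of \cite[\S3.5]{Bav}.
\end{exems}

\section{Enumeration of algebraic types}

\subsection{Types of given signature}\label{ss:unif}

We prove Theorem~\ref{th:unif} for $a(\tau)$. Apply Lemma~\ref{le:glue} with
$\Delta=1$, and Proposition~\ref{pr:comp}(2) to each non-zero component. By
\eqref{eq:D}, the number of gluings and the product of the factors $B$ are
$e^{O(n^2)}$. Therefore
\[
\log a(\tau)\le\tfrac14\sum_{k\text{ compact}}\ph(k)m_k^2\log m_k+O(n^2).
\]

Conversely, Theorem~\ref{th:exist} gives a type $L$ of signature $\tau$. For each
$k$, choose any lattice $\tilde L_k$ in the genus of $L_k$. Write
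$\tilde L_k\otimes\Z_\ell=f_{k,\ell}(L_k\otimes\Z_\ell)$, with isometries
$f_{k,\ell}$ almost all equal to $1$. The lattice with localizations
$(\bigoplus_kf_{k,\ell})(L\otimes\Z_\ell)$ is unimodular, has signature $\tau$, and
has components $\tilde L_k$. So $a(\tau)$ is at least the product of the class
numbers of the genera of the $L_k$, and Proposition~\ref{pr:comp}(2) gives the
reverse inequality.

Finally we may replace $\log m_k$ by $\log n$, since
$0\le\sum\ph(k)m_k^2\log(n/m_k)\le n\sum\ph(k)m_k=n^2$. \qed

\subsection{The symmetric component}\label{ss:sym}

\begin{lemm}\label{le:aut}
Fix $\Delta$. The positive definite symmetric lattices $M$ of rank $n$ and
determinant $\le\Delta$ with $\OO(M)\ne\{\pm1\}$ form $o(W_n)$ classes.
\end{lemm}

\begin{proof}
For such a lattice, at least half of the elements of $\OO(M)$ differ from $\pm1$.
The number of classes is thus at most twice
$\sum_M(|\OO(M)|-2)/|\OO(M)|$. By the class equation, this sum is the mass of the
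marked lattices $(M,u)$ of the second kind with $u\ne\pm1$.

Changing $u$ into $-u$, we may assume that $n_1\ge n_2$, at the cost of a factor
$2$. Put $r=n-n_1\ge1$ and $r'=r-n_2$. For given components $M_k$, the group
$\prod\Aut(M_k)$ acts on the set of gluings. The orbits are the classes of marked
lattices, and the stabilizers are their automorphism groups. The mass of these
classes is therefore the number of gluings divided by $\prod|\Aut(M_k)|$. Use
Lemma~\ref{le:glue}, then Proposition~\ref{pr:comp}(1) for $k=1$ and
Proposition~\ref{pr:comp}(2) for $k\ge2$. The total mass for a given $r$ is at most
\[
e^{O(rn)}\,W_{n-r}\;n^{n_2^2/4+r'^2/8}.
\]
Since $n_2\le n/2$ and $r'\le n$, the last exponent is at most $rn/8$. By
\eqref{eq:W} we have $W_{n-r}\le W_nn^{-rn/4}e^{O(rn)}$. So, for some constant
$C_1$, the whole mass is at most
$2W_n\sum_{r\ge1}(C_1n^{-1/8})^{rn}=o(W_n)$.
\end{proof}

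A \emph{finite form} is a finite abelian group $A$ with a non-degenerate symmetric
pairing into $\Q/\Z$. We write $\OO(A)$ for its isometry group and $-A$ for the
opposite form. The discriminant form of a symmetric lattice $M$ is
$A_M=M^\#/M$.

\begin{prop}\label{pr:disc}
Fix a finite form $A$. As $N\to\infty$, the number of classes of positive definite
symmetric lattices $M$ of rank $N$ with $A_M\simeq A$ is equivalent to
\[
W_N\,|A|^{(N-1)/2}/|\OO(A)|,
\]
and almost all of them have $\OO(M)=\{\pm1\}$.
\end{prop}

\begin{proof}
By Lemma~\ref{le:aut}, it suffices to show that the mass $\mu$ of these classes is
equivalent to half of the stated quantity.

Every finite form is the discriminant form of a positive definite lattice
(\cite{Wall} and \cite[Cor.~1.10.2]{Nik}). Fix such a lattice $T$ for $-A$. Adding
a summand $\Z$, we may assume that $T$ is odd. Let $\rho$ be its rank. Gluing
identifies the pairs formed by $M$ and an anti-isometry $A_M\to A_T$ with the
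primitive embeddings of $T$ in positive definite unimodular lattices $U$ of rank
$N+\rho$. It also identifies their automorphism groups. Each such $U$ is odd, so it
lies in the genus of $\Z^{N+\rho}$. Thus
\[
|\OO(A)|\,\mu=\sum_Ur^*(T,U)/|\OO(U)|,
\]
where $r^*$ counts primitive embeddings. Let $r(T,U)$ count all embeddings, and let
$\mu_0$ be the mass of the genus of $\Z^{N+\rho}$. For $N\ge2$, Siegel's formula
\cite{Sie} reads
\begin{equation}\label{eq:Siegel}
\sum_U\frac{r(T,U)}{|\OO(U)|}
=\mu_0\,\frac{W_N}{W_{N+\rho}}\,(\det T)^{(N-1)/2}\prod_\ell\alpha_\ell .
\end{equation}
Here $\alpha_\ell$ is the limit, as $a\to\infty$, of $\ell^{a\rho(\rho+1)/2}$ times
the proportion of matrices $X$ of size $(N+\rho)\times\rho$ with
$X'X\equiv T\pmod{\ell^a}$.

By Fourier inversion,
\[
\alpha_\ell=\sum_\psi G(\psi)^{N+\rho}\,\overline{\psi(T)},\qquad
G(\psi)=\int_{\Z_\ell^\rho}\psi(xx')\,dx,
\]
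where $\psi$ runs over the characters of the additive group of symmetric
$\rho\times\rho$ matrices over $\Z_\ell$. Let $\psi$ have order $\ell^a>1$. Then
$|G(\psi)|^2$ is at most the inverse of the index of the radical of the pairing
$\psi(xy'+yx')$. This index is at least $\ell^a$ for odd $\ell$, and at least
$2^{a-1}$ for $\ell=2$. If it equals $1$, then $x\mapsto\psi(xx')$ is a non-trivial
character and $G(\psi)=0$. In all cases $|G(\psi)|\le\ell^{-a/4}$. Hence
\[
|\alpha_\ell-1|\le\sum_{a\ge1}\ell^{a(\rho^2-N/4)},
\]
and $\prod_\ell\alpha_\ell\to1$.

As $\mu_0\sim W_{N+\rho}/2$, the sum \eqref{eq:Siegel} is equivalent to
$\frac12W_N|A|^{(N-1)/2}$. An imprimitive embedding extends to one of the finitely
many proper integral overlattices of $T$. These have determinant at most $|A|/4$,
so by the same formula their contribution is negligible.
\end{proof}

\subsection{Types with a small asymmetric part}\label{ss:small}

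\begin{defi}
A \emph{tail} is a marked lattice $Q$ of the first kind such that $1$ is not an
eigenvalue of $R$ and $(1-R)Q^\#\subset Q$. We allow $Q=0$.
\end{defi}

If $Q$ is a tail of rank $r$, then $b$ induces a symmetric pairing on
$A_Q=Q^\#/Q$, because $b(x,y)-b(y,x)=b(x,(1-R)y)$. Moreover
\begin{equation}\label{eq:tail}
|A_Q|\le[Q^\#:(1-R)Q^\#]=\det(1-R)\le2^r .
\end{equation}
By Lemma~\ref{le:glue} and Proposition~\ref{pr:comp}, there are finitely many
tails of each rank. Let $H_Q$ be the image of $\Aut(Q)$ in $\OO(A_Q)$.

Let $L$ be a type, with matrix $F$. Put $M=L_1$ and $Q=L\cap E_1^\perp$. Since $L$
is unimodular, its projections are $M^\#$ and $Q^\#$, and $L/(M\oplus Q)$ is the
graph of an anti-isometry $A_M\to A_Q$. Also $(1-R)Q^\#=(1-R)L\subset Q$. So $Q$ is
a tail, of even rank $\rank(F-F')$. Conversely, a symmetric lattice $M$, a tail $Q$
and an anti-isometry $A_M\to A_Q$ define a unimodular lattice whose asymmetry has
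finite order. The types with given $M$ and $Q$ therefore correspond to the orbits
of $\OO(M)\times\Aut(Q)$ on the set of anti-isometries.

\begin{prop}[types with a given tail]\label{pr:tail}
Fix a tail $Q$ of rank $r$. The number of types of rank $n$ with tail $Q$ is
equivalent to
\[
2\,W_{n-r}\,|A_Q|^{(n-r-1)/2}/|H_Q| .
\]
For almost all of them $M$ is definite and $\OO(M)=\{\pm1\}$. Only $O(n)$ of them
have $M$ indefinite.
\end{prop}

\begin{proof}
Each $M$ with $A_M\simeq-A_Q$ gives at most $|\OO(A_Q)|$ types. If
$\OO(M)=\{\pm1\}$, it gives exactly $|\OO(A_Q)|/|H_Q|$ types, since $-1\in H_Q$.
There are $O(n)$ indefinite $M$ by Proposition~\ref{pr:comp}(1). The positive and
the negative definite $M$ are counted by Proposition~\ref{pr:disc}, applied to
$-A_Q$ and to $A_Q$.
\end{proof}

Let $r=2g$. We have $|A_Q|=2^r$ in \eqref{eq:tail} exactly when $R=-1$ and
$Q=2Q^\#$. This means that $Q$ is the lattice $Q_g$ whose form is twice the
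standard symplectic form. Reduction modulo $2$ maps $\Sp_{2g}(\Z)$ onto
$\Sp_{2g}(\F_2)$, so
\begin{equation}\label{eq:HQ}
H_{Q_g}=\OO(A_{Q_g})=\Sp_{2g}(\F_2).
\end{equation}
By Proposition~\ref{pr:tail}, the other tails of rank $2g$ contribute
exponentially less than $Q_g$.

Let $a_{n,r}$ be the number of types with $\rank(F-F')=r$. Let $\mathcal B_{n,g}$
be the set of types with tail $Q_g$ for which $M$ is definite and
$\OO(M)=\{\pm1\}$. We have proved that, for fixed $g$,
\begin{equation}\label{eq:fixed}
a_{n,2g}\sim|\mathcal B_{n,g}|\sim2W_{n,g}.
\end{equation}

\subsection{Types with a large asymmetric part}\label{ss:large}

We prove Theorem~\ref{th:count}(2). Let $1\le r\le n$, and apply
Lemma~\ref{le:glue} with $\Delta=1$. By Proposition~\ref{pr:comp}(1) and
Minkowski's bound, there are at most $(2n)!\,W_{n-r}\,e^{O(rn)}$ possibilities for
$L_1$. This covers the indefinite ones, because the $W_m$ are bounded below. The
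component $L_2$ is zero or non-compact. So, by Proposition~\ref{pr:comp}(2), there
are at most $e^{O(rn)}n^{r^2/8}$ possibilities for the family $(L_k)_{k\ge2}$.
There are at most $e^{O(rn)}$ gluings. With \eqref{eq:W} we obtain
\[
a_{n,r}\le W_n\,n^{2n}\,(C_2n^{-1/8})^{rn}
\]
for an absolute constant $C_2$.

Fix $g$. Since $W_n\le n^{gn}W_{n-2g}$, it follows that
\[
\sum_{r\ge16(g+2)}a_{n,r}\le W_{n-2g}\sum_{r\ge1}(C_2n^{-1/16})^{rn}
=o(W_{n,g}).
\]
Finitely many values $r=2g'>2g$ remain. For each of them, \eqref{eq:fixed} and
\eqref{eq:W} give $a_{n,r}=W_{n,g}\,n^{-(g'-g)n}e^{O(n)}=o(W_{n,g})$. Hence
\begin{equation}\label{eq:all}
\sum_{r\ge2g}a_{n,r}\sim|\mathcal B_{n,g}|\sim2W_{n,g}.
\end{equation}
This is assertion (2). For $g=0$ it gives $a_n\sim2W_n$. \qed

\section{Enumeration of geometric types}

\subsection{Automorphisms and maximality}

Let $\Gamma_F$ be the finite subgroup of $\GL_n(\Z)$ that fixes every point of
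$V_F$. It contains $-I_n$ and $FF^\vee$. We use Bavard's inclusion criterion
\cite[\S4.4]{Bav}: if $F$ and $G$ represent types, then
\begin{equation}\label{eq:incl}
V_F\subset V_G\iff FG^\vee\in\Gamma_F .
\end{equation}
In particular a geometric type comes from at most $|\Gamma_F|\le(2n)!$ algebraic
types. Thus $a(\tau)/(2n)!\le v(\tau)\le a(\tau)$. Together with \S\ref{ss:unif},
this completes the proof of Theorem~\ref{th:unif}.

\begin{lemm}\label{le:max}
Let $n>2g$ and $[F]\in\mathcal B_{n,g}$. Then $V_F$ is maximal and isometric to the
Siegel space of degree $g$. Exactly two algebraic types have the geometric type of
$F$, namely $[F]$ and $[-F]$.
\end{lemm}

\begin{proof}
View the points of $P_n$ as scalar products on $L\otimes\R$. By \cite[\S4.2]{Bav},
$V_F$ consists of the orthogonal sums of the positive form $\pm b$ on $M\otimes\R$
and of a scalar product on $Q\otimes\R$ compatible with the symplectic form $b$. In
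a symplectic basis, the latter are given by the positive symmetric matrices of
$\Sp_{2g}(\R)$. They form the Siegel space.

Let $f\in\GL(L)$ preserve all these scalar products. The common radical of their
differences is $M\otimes\R$. So $f$ preserves $M$ and its orthogonal complement
$Q$. On $M$ it acts by $\pm1$. On $Q\otimes\R$ it is orthogonal in the chosen
basis, so it commutes with all positive symmetric symplectic matrices. These
generate the absolutely irreducible group $\Sp_{2g}(\R)$, so $f$ acts on $Q$ by
$\pm1$. Hence $\Gamma_F=\{\pm I_n,\pm FF^\vee\}$.

By \eqref{eq:incl}, the inclusion $V_F\subset V_G$ forces $G=\pm F$ or $G=\pm F'$,
and then $V_G=V_F$. So $V_F$ is maximal. The type $[F']$ has the same $M$ as $[F]$
and an isomorphic tail. By \eqref{eq:HQ}, only one type has these data, so
$[F']=[F]$. Finally $[-F]\ne[F]$, because $M$ is definite and non-zero.
\end{proof}

\subsection{Families of given dimension}

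\begin{proof}[End of the proof of Theorem \ref{th:count}]
Let $D$ and $g$ be as in (3). By Lemma~\ref{le:max} and \eqref{eq:all}, the set
$\mathcal B_{n,g}$ gives $|\mathcal B_{n,g}|/2\sim W_{n,g}$ geometric types. They
are maximal, and they are Siegel spaces of dimension $g(g+1)\ge D$.

It remains to see that there are only $o(W_{n,g})$ other algebraic types with
$\dim V_F\ge D$. For those with $\rank(F-F')\ge2g$, this is \eqref{eq:all}. Suppose
that $\rank(F-F')=2g'<2g$. Then \eqref{eq:dim} gives
$\dim V_F\le pq+g'(g'+1)<pq+D$. So $M$ is indefinite, and by
Proposition~\ref{pr:tail} there are $O(n)$ such types. This proves (3). The case
$D=0$ gives $v_n\sim v_n^{\max}\sim W_n$, which completes (1).
\end{proof}

\begin{coro}[growing parameters]\label{co:range}
Uniformly for integers $0\le g\le n/2$ and $0\le D\le n^2/4$, we have
\begin{align*}
\log a_{n,2g}&=\tfrac14\bigl((n-2g)^2+2g^2\bigr)\log n+O(n^2),\\
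\log\#\{\text{geometric types of dimension}\ge D\}
&=\tfrac14\bigl(n-2\sqrt D\bigr)^2\log n+O(n^2).
\end{align*}
\end{coro}

\begin{proof}
There are at most $e^{O(n^2)}$ rational signatures. By Theorem~\ref{th:unif}, it is
enough to find the maximum of $c(\tau)$ up to $O(n)$.

In the first case $c(\tau)\le(n-2g)^2+(2g)^2/2$. Equality holds for the sum of
$I_{n-2g}$ and $g$ copies of
$\left(\begin{smallmatrix}1&-1\\0&1\end{smallmatrix}\right)$, whose asymmetry has
order $6$.

In the second case, let $\nu$ be the total rank of the non-compact components. By
\eqref{eq:dim} we have $D\le(\nu+1)^2/4$. Hence
$c(\tau)\le(n-\nu)^2\le(n+1-2\sqrt D)^2$. This is attained up to $O(n)$ by the sum
of $I_{n-2g}$ and the standard symplectic form of rank $2g$, where $g$ is least with
$g(g+1)\ge D$.
\end{proof}

\section*{Appendix: class numbers of the components}
\addcontentsline{toc}{section}{Appendix: class numbers of the components}

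We prove Proposition~\ref{pr:comp}.

\subsection*{A1\quad Symmetric and alternating components}

The case $m=1$ is trivial, so let $m\ge2$. Consider symmetric lattices of
determinant $d\le D$, and let $e_\ell$ be the valuation of $d$ at $\ell$. A genus
is determined by its signature and by its Jordan symbols at the primes $\ell\mid2d$
\cite[ch.~15]{CS99}. The ranks of the constituents at $\ell$ are given by a
partition of $e_\ell$. There are at most $1+e_\ell$ constituents, and each has
boundedly many possible further invariants. So there are $(2D)^{O(1)}$ genera of
each signature.

An indefinite genus has $(2D)^{O(1)}$ classes. For $m=2$ this follows from
reduction theory. For $m\ge3$ the classes are the spinor genera, whose number is
$O(2^{\omega(2d)})$, where $\omega$ counts prime divisors \cite[ch.~15]{CS99}.

By \cite{CS88}, the mass of a positive definite genus is
\[
2\prod_{j=1}^m\frac{\Gamma(j/2)}{\pi^{j/2}}\ \prod_\ell2\mu_\ell ,
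\]
where $\mu_\ell$ is the product of the following terms.
\begin{itemize}
\item A cross term $\prod_{a<a'}\ell^{(a'-a)r_ar_{a'}/2}$, where $r_a$ is the rank
of the constituent of scale $\ell^a$. It lies between $1$ and $\ell^{me_\ell/2}$.
\item For $\ell=2$, a type factor, which lies between $2^{-m}$ and $2^m$.
\item Diagonal factors, of which $O(1+e_\ell)$ differ from $1$. Each of these is
$\frac12\prod_{i=1}^j(1-\ell^{-2i})^{-1}$ for some $j\ge0$, possibly multiplied by
$(1\pm\ell^{-j-1})^{-1}$.
\end{itemize}
For $\ell\nmid2d$, the number $2\mu_\ell$ is the Euler factor of
$\prod_{0<2i<m}\zeta(2i)$, multiplied for even $m$ by that of $L(m/2,\chi)$. Here
$\chi$ is the character of $\Q(\sqrt{(-1)^{m/2}d})$. If $m\ge3$, the product of
these factors lies between two positive absolute constants. If $m=2$, its logarithm
is $O(\log2d)$, by Dirichlet's class number formula. Therefore every positive
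definite genus satisfies
\[
\log(\text{mass})=\log W_m+O(m\log2D).
\]

For $\Z^m$ the cross terms and the type factor are $1$. At each prime there is one
diagonal factor with $j=m/2+O(1)$. At $\ell=2$ there are two more, both equal to
$\frac12$, which come from the two adjacent constituents of rank zero. So the mass
is equivalent to $2\cdot\frac14W_m$. This proves (1).

The class number of a definite genus lies between its mass and $(2m)!$ times its
mass. This gives (2) for the symmetric lattices with $k\le2$. The only other case
with $k\le2$ is that of alternating lattices. These are non-compact, and they are
determined by their elementary divisors, which come in pairs. So they form at most
$D$ classes.

\subsection*{A2\quad Hermitian components}

Let $k\ge3$, $\cO=\cO_k$ and $K=\cO\otimes\Q$. Let $K^+$ be the real subfield, of
degree $f=\ph(k)/2$, and let $\eta$ be the character of $K/K^+$. At most one finite
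place ramifies in $K/K^+$. Since $\log k=O(f)$, every factor $k^{O(\nu m)}$ is
$e^{O(\nu^2)}$.

The zeta function that counts the submodules of an $\cO$-lattice of rank $m$ is
$\prod_{j=0}^{m-1}\zeta_K(z-j)$. Evaluating it at $z=m+1$ gives
\begin{equation}\label{eq:sub}
\#\{\text{submodules of index}\le x\}\le2^\nu x^{m+1}.
\end{equation}
In the same way, $K$ and $K^+$ have at most $4^fx^2$ ideals of norm $\le x$. The
discriminant of $K$ is at most $k^{2f}$ in absolute value, so its class number $h_K$
is $k^{O(f)}$.

A lattice in a hermitian space $(E,h)$ of dimension $m$ over $K$ is \emph{maximal}
if it is maximal among the $\cO$-lattices on which $h(x,x)$ is integral. We use the
following facts.
\begin{enumerate}
\item[(H1)] The space is determined by its signatures and by the finite places at
which $\det h$ is not a norm \cite[ch.~10, \S6]{Sch}. Its maximal lattices form one
genus \cite{Shi}.
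\item[(H2)] If $h$ is indefinite at some real place, this genus has at most $2h_K$
classes (\cite[Th.~5.24]{Shi}, see also \cite{Kir}).
\item[(H3)] If $h$ is totally positive, the mass of this genus is
\[
2^{1-fm}\prod_{j=1}^m|L(1-j,\eta^j)|\ \prod_v\lambda_v .
\]
Here $v$ runs over the finite places of $K^+$ that ramify in $K$ or at which
$\det h$ is not a norm, and $\frac12\le\lambda_v\le(\mathrm Nv)^m$. This is Shimura's
mass formula, see \cite{GHY}.
\end{enumerate}

Let $L$ be $k$-pure of rank $\nu$ and determinant $\le D$. For the first kind, let
$s$ be as in \S\ref{ss:sign}; for the second kind, let $s=b$. In both cases $(s,u)$
determines $b$, and $s$ has determinant at most $2^\nu D$ in absolute value. Write
$s=\Tr_{K/\Q}h_0$ with $h_0$ hermitian. The different of $K$ divides $k$, so $kh_0$
is integral on $L$.

For each of the $2^f$ systems of signs, fix an integer $c$ of $K^+$ having these
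signs and with all conjugates at most $2f+1\le k$ in absolute value. To find it,
round the point $(\pm(f+1))\in\R^f$ in the integral basis $1$, $t^j+t^{-j}$
($0<j<f$); each coordinate moves by at most $f$. If $L$ is compact, choose $c$ so
that $h=kch_0$ is totally positive. Otherwise put $c=1$ and $h=kh_0$.

Let $\hat L$ be $(kc)^{-1}$ times the $s$-dual of $L$. Then
\[
[\hat L:L]\le D_*:=(2k^2)^\nu D,\qquad D_*^m=e^{O(\nu^2)}D^m .
\]
The lattice $\hat L$ contains the $h$-dual of $L$. It also contains every maximal
lattice $Y\supset L$, because $\Tr_{K/\Q}h(Y,L)\subset\Z$. At an unramified place
where $\det h$ is not a norm, $L$ is not $h$-unimodular. So the product of the norms
of these places is at most $D_*$. By (H1), there are at most $e^{O(\nu)}D_*^2$
possibilities for $c$ and $(E,h)$.

In the compact case, the functional equation gives
\[
\log|L(1-j,\eta^j)|=f\log\,(j-1)!+O(jf\log k)\qquad(j\ge2).
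\]
For $j=1$ the same estimate follows from the relative class number formula and
$h_K=k^{O(f)}$. By (H3) and Minkowski's bound, the number $H$ of classes of maximal
lattices satisfies
\[
\log H=\tfrac14\ph(k)m^2\log m+O(\nu^2+m\log D).
\]
In the non-compact case, (H2) gives $\log H=O(\nu^2)$.

Every $L$ has index at most $D_*$ in a maximal lattice, so \eqref{eq:sub} gives both
upper bounds in (2). For the lower bound, the maximal lattices form one genus, so
each of them contains a lattice of the genus of $L$. A lattice of that genus lies in
at most $D_*^m$ maximal lattices, because every submodule of $\hat L/L$ is generated
by $m$ elements. The genus of $L$ therefore has at least $H/D_*^m$ classes. \qed

\end{document}
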